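\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Small trades between transversals:\\ a local Hall--Paige theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of large order $n$ which satisfies the Hall--Paige condition.
We show that any partial transversal of size $n-d$ in the Cayley table of $G$ can be turned into a transversal by replacing at most $d(\log n)^{O(1)}$ of its cells.
For cyclic groups, and for abelian groups of bounded rank, $O(d\log n)$ cells suffice, and the logarithm cannot be improved.
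In particular, any value of any orthomorphism of $\Z_n$ can be reset at will by changing $O(\log n)$ values, and the addition table modulo a prime $p$ has orthogonal trades of every index which permute only $O(\log p)$ rows.
The argument also gives a short proof of the Hall--Paige conjecture for large groups, without the classification of finite simple groups.
\end{abstract}

\section{Introduction and Definitions}

Let $G$ be a group of order $n$, and regard its Cayley table as the set of {\em cells} $(x,y,xy)$.
Rows, columns and symbols are all called {\em lines}.
A {\em partial transversal} is a set of cells no two of which share a line, and a {\em transversal} is a partial transversal of size $n$.
We ask how much of a given transversal, or of a nearly complete one, must be disturbed in order to make a prescribed small change to it.

We write $B_p$ for the Cayley table of $\Z_p$, where $p$ is an odd prime.
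The bold cells in Figure \ref{fig} form a transversal of $B_7$.
Trading those in rows $0$, $1$ and $3$ for the underlined cells gives a second transversal.

\begin{figure}[ht]
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
{\bf 0}&1&\underline{2}&3&4&5&6\\ \hline
1&2&{\bf 3}&4&5&6&\underline{0}\\ \hline
2&3&4&5&{\bf 6}&0&1\\ \hline
\underline{3}&4&5&6&0&1&{\bf 2}\\ \hline
4&{\bf 5}&6&0&1&2&3\\ \hline
5&6&0&{\bf 1}&2&3&4\\ \hline
6&0&1&2&3&{\bf 4}&5\\ \hline
\end{array}$$
\caption{A trade between two transversals of $B_7$}
\label{fig}
\end{figure}

Cavenagh, Donovan and Demirkale \cite{CDD} met this problem in their study of orthogonal trades.
They showed that every other transversal of $B_p$ differs from the main diagonal in at least $\log_2p+1$ cells.
Adapting a dissection due to Szabados \cite{Sz}, they also found one which differs from it in $O(\log p)$ cells.
Specially chosen pairs of transversals can differ in as few as three cells \cite{AW}.
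These constructions depend on the algebraic form of the transversal.
Here the transversal and the group are both arbitrary.

Let $\bar g$ denote the image of $g\in G$ in the abelianization $G/G'$, written additively.
For a set $\cX$ of lines, let $\sigma(\cX)$ be the sum of the images of its rows and columns minus the sum of the images of its symbols.
A {\em transversal of $\cX$} is a partial transversal whose lines are exactly those in $\cX$.
One can exist only if $\sigma(\cX)=0$.
When $\cX$ is the set of all lines this is the {\em Hall--Paige condition}, which holds if and only if the Sylow $2$-subgroups of $G$ are trivial or non-cyclic \cite{HP}.
Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
Let $G$ be a group of sufficiently large order $n$ and let $L=(\log n)^{37}$.
Let $\cX$ consist of $N\geq n-n/L$ lines of each kind, with $\sigma(\cX)=0$.
If $T$ is a partial transversal of size $N-d$ whose lines lie in $\cX$, then $\cX$ has a transversal $T'$ with
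$$|T\setminus T'|\leq dL\log n.$$
If $G$ is abelian and is generated by $r$ elements, the same holds with $L$ a constant depending only on $r$, provided that $n$ is large in terms of $r$.
\end{theorem}

\begin{corollary}\label{insert}
Let $G$ and $L$ be as above.
For every transversal $T$ and every cell $e$, there is a transversal $T'$ containing $e$ with $|T\setminus T'|\leq 2L\log n+3$.
\end{corollary}

\begin{proof}
Suppose $e\notin T$.
Delete the three cells of $T$ which meet $e$, let $\cX$ be the set of lines not on $e$, and apply Theorem \ref{main} with $d=2$.
\end{proof}

By the lower bound of \cite{CDD}, the order $\log n$ is best possible for cyclic groups.
For general groups we do not obtain this order, and we have not tried to reduce the exponent $37$.

The case $T=\emptyset$, $N=n$ of Theorem \ref{main} is the Hall--Paige conjecture for large groups.
The conjecture was proved for all groups by Wilcox, Evans and Bray \cite{Wi,Ev,Br}, using the classification of finite simple groups.
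For large groups it was proved again by Eberhard, Manners and Mrazovi\'c \cite{EMM}, using the circle method, and by M\"uyesser and Pokrovskiy \cite{MP}, using absorption.
The latter paper also allows lines to be deleted; see \cite{dense} for further existence results of this kind.
What is new in Theorem \ref{main} is the bound on $|T\setminus T'|$.
To our knowledge no polylogarithmic bound was known for arbitrary $T$, even in $B_p$.

Our proof repeatedly adds a cell on two uncovered lines and evicts the cell of $T$ which meets its third line.
Such exchanges go back to Hall \cite{Ha}, and are similar in spirit to the moves of Jacobson and Matthews \cite{JM}.
We run many of them side by side, so that the uncovered lines perform a random walk.
The walk depends on $T$ in an uncontrolled way.
However, $T$ cancels from suitable quotients of its steps, leaving operations which involve only the group.
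This forces the walk to mix in logarithmic time.
It then remains to prevent it from evicting any cell twice.

\section{Known results on expansion and partial transversals}

In this section we collect the results that we take from elsewhere.
The first is a quantitative form of Kazhdan's property (T).
The use of this property to mix generating tuples of abelian groups is due to Lubotzky and Pak \cite{LP}.

\begin{theorem}{\rm (Kassabov \cite{Ka})}\label{kaz}
Let $k\geq3$ and let $\SL_k(\Z)$ act unitarily on a Hilbert space.
If every elementary matrix with off-diagonal entry $\pm1$ moves a vector $f$ by at most $\varepsilon$, then $f$ is within $(42\sqrt k+860)\varepsilon$ of an invariant vector.
\end{theorem}

\begin{lemma}\label{gen}
Let $G$ be a finite abelian group generated by $r$ elements and let $k\geq r+2$.
Then $\SL_k(\Z)$ is transitive on the $k$-tuples which generate $G$, and the other $k$-tuples form a proportion at most $2^{r+2-k}$ of $G^k$.
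\end{lemma}

\begin{proof}
For transitivity see \cite{DG}.
For each prime $q$ there are fewer than $q^r$ subgroups of index $q$, so the proportion is at most $\sum_q q^{r-k}$.
\end{proof}

The next lemma is a variant of the Alon--Roichman theorem \cite{AR}, proved by the method of Landau and Russell \cite{LR}.

\begin{lemma}\label{ar}
Let $g_1,h_1,\dots,g_k,h_k$ be independent uniform elements of a group $G$ of order $n$.
With probability at least $1-4ne^{-k/512}$, the following hold in every unitary representation of $G$.
\begin{enumerate}
\item[{\rm (i)}] The average of the $g_j$ has norm at most $1/2$ on the orthogonal complement of the $G$-invariant vectors.
\item[{\rm (ii)}] The average of the commutators $[g_j,h_j]$ has norm at most $1/2$ on the orthogonal complement of the $G'$-invariant vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's lemma, in a non-trivial irreducible representation of degree $\nu$ the two averages have expectations $0$ and $\nu^{-2}$ times the identity.
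If $G'$ acts non-trivially then $\nu\geq2$.
Apply the matrix Hoeffding inequality \cite[Theorem 1.3]{Tr} to Hermitian dilations in the regular representation.
It shows that each average is within $1/4$ of its expectation, except with probability at most $2ne^{-k/512}$.
\end{proof}

\begin{theorem}{\rm (\cite{BVW,Wo})}\label{wool}
Every Latin square of order $n$ has a partial transversal of size at least $n-\sqrt n$.
\end{theorem}

We also use the Efron--Stein inequality.
If $f$ is a function of independent variables and $\E_j$ averages over the $j$th of them, then $\Var f\leq\sum_j\E(f-\E_jf)^2$.

\section{A random walk built from exchanges}

In this section we state the result on which Theorem \ref{main} rests and define the walk used to prove it.
Until the end of Section \ref{complete} we rename each symbol by its inverse.
The cells are then the triples $(\alpha,\beta,\gamma)$ with $\alpha\beta\gamma=1$, and $\sigma$ is the sum of the images of all the lines in a set.

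Suppose the $3n$ lines are divided into triples $(a(i),b(i),c(i))$, each comprising a row, a column and a symbol.
Here $i$ runs through a set $I$ of $n$ {\em indices}, so that $a,b,c:I\to G$ are bijections.
Let $F\subseteq I$ be a set containing every index whose triple is not a cell.
Let $K=3\cdot2^{21}m$ for an integer $m$, and assume that
$$K\leq(\log n)^3,\qquad |F|\leq n/K^{17}.$$
We also assume that one of the following holds.
\begin{enumerate}
\item[(H1)] $G$ is abelian and is generated by $K/2$ elements.
\item[(H2)] $K\geq(\log n)^2$.
\end{enumerate}
Implied constants are absolute, and $o(1)$ denotes a quantity which tends to zero as $K\to\infty$, uniformly in everything else.
Note that $n\geq\exp(K^{1/3})$.

\begin{theorem}\label{key}
Let $K$ be sufficiently large.
Let $D\subseteq F$, where $|D|\leq4$ and the lines of $D$ satisfy $\sigma=0$.
Then there is a set $W\subseteq I\setminus F$ of size $O(K^{16}\log n)$ such that the lines of $D\cup W$ can be partitioned into cells.
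\end{theorem}

A {\em token} is a pair $(u,v)$ of indices, its {\em head} and {\em tail}, together with a {\em type} $X\in\{a,b,c\}$.
Writing $\{X,Y,Z\}=\{a,b,c\}$, we say that the token {\em owes} the lines $X(v)$, $Y(u)$ and $Z(u)$.
To {\em move} it to type $Y$, find the index $w$ for which $X(v)$, $Z(u)$ and $Y(w)$ form a cell, and replace the token by $(w,u)$, of type $Y$.
Thus a move covers two owed lines and one line of $w$, and the other two lines of $w$ become owed.
Moves are invertible.
When any one of $u,v,w$ is fixed, the other two determine each other bijectively.

The {\em tension} of the token is $\overline{X(v)}-\overline{X(u)}$.
A move preserves tension whenever $u\notin F$.

A {\em state} has one token at each of the $K$ places in $\Z_3\times\Z_2^{21}\times\{1,\dots,m\}$.
The first two coordinates of a place are its {\em pool} and its {\em class}.
The $2K$ heads and tails are the {\em entries} of the state, and the state is {\em balanced} if its tensions sum to zero.
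Let $\Omega$ be the set of balanced states in which every token has type $b$.
For any choice of types there are exactly $|\Omega|$ balanced states.
In a uniformly random one, any $2K-1$ entries are independent and uniform.

Let $e_1,\dots,e_{21}$ be the standard basis of $\Z_2^{21}$.
We use three kinds of operation.
\begin{itemize}
\item {\em Shift $j$}: within each pool and for each class $g$, send the $m$ tails in class $g$ to the places in class $g+e_j$ by a uniformly random bijection.
\item {\em Sweep}: move every token from type $b$ to type $c$, or every token from type $c$ to type $b$.
\item {\em Switch}: apply a uniformly random member of the set $\cS$ below.
\end{itemize}
The members of $\cS$ are permutations of the set of all states of type $b$.
They are the identity; the exchanges of two heads, or of two tails, lying in different pools; and the {\em rotations}.
A rotation is specified by an ordered triple of places in distinct pools and a type $Y\in\{a,c\}$.
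It moves the three tokens to type $Y$, gives each the tail of the next in cyclic order, and then moves them to type $b$.
We have $|\cS|\leq K^3$.

A {\em round} is the sequence
$$\text{shift }1,\ \text{sweep},\ \text{shift }2,\ \text{sweep},\ \dots,\ \text{shift }20,\ \text{sweep},\ \text{shift }21,\ \text{switch},$$
and a {\em block} consists of $K^{15}$ rounds.
The {\em forward walk} starts in $\Omega$ and performs successive blocks, with all random choices independent.
The {\em backward walk} performs the inverse operations in the reverse order.

Each move or inverse move {\em creates} one new entry.
The {\em labels} of a walk are its initial entries and the entries it creates.
Different labels may happen to be the same index, and this is what we must avoid.
A block creates at most $M=25K^{16}$ labels.

Number the places $1,\dots,K$ and write $(u_i,v_i)$ for the token at place $i$.
Under (H1), call a state in $\Omega$ {\em generic} if the $2K-4$ elements
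\begin{equation}\label{coords}
b(u_i)-b(u_1),\qquad b(v_i)-b(v_1)\qquad(3\leq i\leq K)
\end{equation}
generate $G$.
Otherwise call it generic if the elements
$$g_j=a(u_{4j-3})^{-1}a(u_{4j-2}),\qquad h_j=a(u_{4j-1})^{-1}a(u_{4j})\qquad(1\leq j\leq K/4)$$
satisfy (i) and (ii) of Lemma \ref{ar}.
By Lemmas \ref{gen} and \ref{ar}, the proportion of non-generic states is $O(e^{-K/5000})$.
Let $\Gamma$ be the set of generic states with no entry in $F$.
A walk {\em survives} as long as no label lies in $F$ and the states immediately before and after each switch lie in $\Gamma$.
A surviving walk stays balanced.

Call a random balanced state, defined on some event, {\em dominated} if it takes each value with probability at most $1/|\Omega|$.
Once the random choices are fixed, every operation is a bijection.
So if the initial state is dominated, then so is every later state on the event of survival.

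\section{Repeated labels}

In this section we show that two given labels are very unlikely to coincide.
Everything here applies to both walks.
A {\em step} is a shift, a sweep, an exchange, or one of the three parts of a rotation, and a {\em stretch} is a run of consecutive steps.
When the random choices are fixed, each entry is computed from certain entries at the start of the stretch, which we call its {\em ancestors}.

\begin{lemma}\label{once}
In a stretch with at most $20$ shifts, the two entries involved in a move never have a common ancestor.
Hence each entry is a bijective function of any one of its ancestors when the others are fixed.
\end{lemma}

\begin{proof}
The stretch meets at most one switch, and its shifts have distinct directions.
Let $U$ be the span of the directions used so far, and let $\xi$ be an entry at the start of the stretch.
We claim that within each pool, the classes containing descendants of $\xi$ lie in a single coset of $U$.
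Moves and shifts preserve this property.
So does the one step which may transfer entries between pools, because before it all descendants of $\xi$ lie in one pool, and each pool receives at most one entry.

Now consider a move which is not in the first step.
If it follows shift $j$, its two entries came from classes differing by $e_j$, which was not then in $U$.
Otherwise it follows the transfer in a rotation, and its two entries came from different pools.
In both cases they have no common ancestor.
The last assertion follows by induction.
\end{proof}

\begin{lemma}\label{repeat}
Consider a walk with dominated initial state, and fix its switches.
Let $z$ be a label, and suppose that either
\begin{enumerate}
\item[{\rm (i)}] $z'$ is another label, which appears no later than $z$; or
\item[{\rm (ii)}] at least $19$ shifts precede the creation of $z$, and $z'$ is a random index which, jointly with the initial state, is independent of the shifts.
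\end{enumerate}
Then the probability that the walk survives until $z$ appears, and that $z=z'$, is $O(K^{-64})$.
\end{lemma}

\begin{proof}
Suppose first that (i) holds and that at most $18$ shifts separate the two labels.
Consider the state in which $z'$ first appears.
Either $z$ is another entry of this state, or by Lemma \ref{once} it depends bijectively on an entry other than $z'$.
Only $O(1)$ entries are involved, so the probability is at most $1/n$.

In the remaining cases, take a stretch which ends with the creation of $z$, contains $18$ or $19$ shifts, and begins with a shift followed by a sweep.
It includes at least $16$ sweeps before $z$ is created.
After any two consecutive sweeps, every entry descends from a label created in one of them.
So after the first two sweeps every entry has a tail among its ancestors.
By Lemma \ref{once}, each further pair of sweeps at least doubles the minimum number of such tails.
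Thus $z$ has $J$ tails among its ancestors, where $2^7\leq J=O(1)$.

Condition on the state at the start of the stretch, on $z'$, and on the choices made after the first shift of the stretch.
Let $p_\rho$ be the probability, over that shift, that $z=\rho$.
The conditional probability that $z=z'$ is at most $(\sum_\rho p_\rho^2)^{1/2}$, and $\sum_\rho p_\rho^2$ is the probability that two independent versions of the shift give the same value of $z$.
The two versions select the same set of $J$ tails with probability at most $(J/(m-J))^J=O(K^{-128})$.
If they select different sets, some tail is an ancestor in one version only.
In that case, averaging over the dominated state, the values agree with probability at most $1/n$.
The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Mixing of the walk}

In this section we show that both walks mix rapidly, whatever the bijections $a,b,c$ may be.
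Norms, inner products and variances refer to the uniform probability measure on $\Omega$, or on a power of $\Omega$, and $\|\cdot\|$ is the $L^2$ norm.
We extend functions on $\Omega$ by zero to all states of type $b$, each of which has weight $1/|\Omega|$.
Permutations of these states then act as isometries.

\begin{lemma}\label{poincare}
If $f\geq0$ is supported on $\Gamma$, then
$$\Var f\leq K^{-1}\|f\|^2+O(K^5)\sum_{\tau\in\cS}\|\tau f-f\|^2.$$
\end{lemma}

\begin{proof}
Assume that $\|f\|=1$ and let $\varepsilon=\max_{\tau\in\cS}\|\tau f-f\|$.
Call a permutation {\em cheap} if it moves $f$ by $O(\varepsilon)$.
A product of $O(1)$ cheap permutations and their inverses is cheap, as is any permutation which agrees with a cheap one on $\Gamma$.
Every transposition of heads or of tails is a product of at most three exchanges, so it is cheap.
Write $x_i=b(u_i)$ and $y_i=b(v_i)$.

Write a rotation as $R=V'\pi V$, where $V$ and $V'$ are its two sets of moves and $\pi$ is its $3$-cycle of tails.
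Then $\tilde R=V'\pi^{-1}V$ is also a rotation.
Hence $R^{-1}\tilde R=V^{-1}\pi V$ and $\tilde RR^{-1}=V'\pi V'^{-1}$ are cheap.
Index the three places by $i\in\Z_3$.
If $Y=c$, then $V$ creates $w_i$ with $a(u_i)y_ic(w_i)=1$, and $V^{-1}\pi$ then produces $y_i'$ with $a(u_{i+1})y_i'c(w_i)=1$.
The case $Y=a$ is similar.
After putting the heads back in their places, we find that the two maps
\begin{equation}\label{maps}
y_i\mapsto a(u_{i+1})^{-1}a(u_i)\,y_i,\qquad\quad
y_i\mapsto y_i\,c(u_i)c(u_{i+1})^{-1}\qquad(i\in\Z_3)
\end{equation}
are cheap.
Conjugating by transpositions, we may use any three heads and any three tails here.
The same calculation for $V'\pi V'^{-1}$ gives the maps (\ref{maps}) with heads and tails interchanged and the cyclic order reversed.

Let $\varphi$ be the conditional expectation of $f$ given the heads.
We first show that
\begin{equation}\label{heads}
\delta:=\|f-\varphi\|=O(K\varepsilon+e^{-K/10000}).
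\end{equation}

Suppose (H1) holds, and write $G$ additively.
For $u\notin F$ we have $a(u)+c(u)=-b(u)$.
So on $\Gamma$ the composite of the two maps (\ref{maps}) agrees with the linear map $y_i\mapsto y_i+x_{i+1}-x_i$.
Compose this with the inverse of the same map with one head replaced by another.
It follows that adding a difference $x_j-x_k$ to one $y$-coordinate, while subtracting it from a second, is cheap.
The same is true with $x$ and $y$ interchanged.

A state in $\Omega$ is freely specified by $x_1$, $y_1$, $\sum_ix_i$ and the $2K-4$ coordinates (\ref{coords}).
Let $\SL_{2K-4}(\Z)$ act on these last coordinates.
Using $x_2$ and $y_2$ to keep the sums fixed, we see that an elementary matrix linking an $x$-coordinate with a $y$-coordinate is cheap.
The other elementary matrices are commutators of these.
By Theorem \ref{kaz}, $f$ is within $O(\sqrt K\varepsilon)$ of its average over orbits.

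Now $f$ is supported on generic states.
By Lemma \ref{gen}, those with given $x_1$, $y_1$ and $\sum_ix_i$ form a single orbit, of relative density $1-O(e^{-K/5000})$.
So $f$ is within $O(K\varepsilon+e^{-K/10000})$ of a function $\psi$ of the heads and $y_1$.
Let $\tau$ transpose $y_1$ and $y_3$, which are independent given the heads.
Then $\|\tau\psi-\psi\|$ is $\sqrt2$ times the distance from $\psi$ to its conditional expectation given the heads.
As $\tau$ is cheap, (\ref{heads}) follows.

Suppose instead that only (H2) holds.
Compose the first map in (\ref{maps}), for heads $u_1,u_2,u_3$, with the inverse of that for $u_1,u_4,u_3$.
The result multiplies three $y$-coordinates on the left by $(g,\tilde g,1)$, where $g=a(u_2)^{-1}a(u_4)$ and $\tilde g$ is conjugate to $g^{-1}$.
Since the heads and tails are arbitrary, multiplication by $(g_j,\tilde g_j,1)$ and by $(h_j,1,\tilde h_j)$ is cheap.
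So is the commutator of these, which multiplies a single coordinate by $[g_j,h_j]$.

All these maps fix the heads, so we may apply Lemma \ref{ar} for each generic choice of heads.
By (ii), $f$ is within $O(\varepsilon)$ of its average over $G'$ in any one coordinate.
Hence $\|f-\Pi f\|=O(K\varepsilon)$, where $\Pi$ averages over $(G')^K$.
The projection $\Pi$ commutes with left multiplications, and $(g_j,\tilde g_j)$ acts on its range as $(\bar g_j,-\bar g_j)$.
By (i), for each $i\neq1$ the function $\Pi f$ is within $O(\varepsilon)$ of its average over all translations $(\bar g,-\bar g)$ of coordinates $i$ and $1$.
These $K-1$ projections commute, and their product sends $\Pi f$ to $\varphi$.
This proves (\ref{heads}).

Finally, let $R$ be a rotation on a set $S$ of three places, and let $\E_S$ average over the heads in $S$.
When the heads are fixed, the three new heads produced by $R$ are bijective functions of the three old tails.
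So for a uniform state in $\Omega$, the effect of $R$ on the heads is to resample those in $S$ independently and uniformly.
As $\varphi\geq0$, this gives
$$1-\varepsilon\leq\langle f,Rf\rangle\leq\langle\varphi,R\varphi\rangle+2\delta\leq\|\E_S\varphi\|^2+2\delta.$$
Thus $\|\varphi-\E_S\varphi\|^2\leq\varepsilon+2\delta$.
Partition the places into $K/3$ such sets.
The Efron--Stein inequality gives
$$\Var f\leq\delta^2+K(\varepsilon+2\delta)=O(K^2\varepsilon+Ke^{-K/10000}),$$
which is at most $K^{-1}+O(K^5)\varepsilon^2$.
\end{proof}

Let $s=48$ and $\lambda=e^{-K^2}$.
For $1\leq k\leq s$, consider $k$ independent forward walks.
Let $Q$ be the operator on functions on $\Omega^k$ which sends the density of their initial states to the density of their states after one block, on the event that all survive.
Its adjoint $Q^*$ is the corresponding operator for the backward walk.

\begin{lemma}\label{mix}
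For $f\geq0$ and $\ell\geq0$,
$$\|Q^\ell f\|\leq\max\{\lambda^\ell\|f\|,\ (1+o(1))\|f\|_1\}.$$
The same holds for $Q^*$.
\end{lemma}

\begin{proof}
No operation increases either norm.
Let $h$ be the density just before a switch, so that $h$ is supported on $\Gamma^k$.
If $\Var h\leq2sK^{-1}\|h\|^2$ at any switch, then $\|h\|\leq(1+o(1))\|h\|_1$ and we are done.

Otherwise, at each switch, the Efron--Stein inequality and Lemma \ref{poincare} give a factor of $\Omega^k$ in which $\sum_\tau\|\tau h-h\|^2\geq\kappa K^{-6}\|h\|^2$, for an absolute constant $\kappa>0$.
Let $A$ be the average of the switches, or of their inverses, in that factor.
Since $\cS$ contains the identity,
$$\|h\|^2-\|Ah\|^2\geq|\cS|^{-2}\sum_{\tau}\|\tau h-h\|^2\geq\kappa K^{-12}\|h\|^2.$$
Over the $K^{15}$ rounds of a block, the norm is therefore multiplied by at most $\lambda$.
\end{proof}

\section{Completing a partial transversal}\label{complete}

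In this section we prove Theorem \ref{key} and then Theorem \ref{main}.
We run $s$ walks forwards from states which account for the lines of $D$, run $s$ walks backwards from states which owe only whole triples, and make the two runs meet.
Set
$$t=\lceil\log n\rceil,\qquad\theta=10^{-4},\qquad\eta=\theta/(10s),\qquad\varepsilon_\ell=\lambda^{\ell/2}+n^{-1/4}.$$

\begin{lemma}\label{core}
For either walk there is a set $\Omega_0\subseteq\Omega$ of density $1-o(1)$ such that the walk started at any state in $\Omega_0$ has the following properties.
\begin{enumerate}
\item[{\rm (P1)}] With probability at least $1-\eta$ it survives two blocks with all labels distinct.
\item[{\rm (P2)}] For every $\rho\in I$ and $1\leq\ell\leq t$, the probability that it survives $\ell+1$ blocks and creates $\rho$ in the last of them is at most $\varepsilon_\ell$.
\item[{\rm (P3)}] The probability that it survives one block and ends that block outside $\Omega_0$ is at most $\eta$.
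\end{enumerate}
\end{lemma}

\begin{proof}
We treat the forward walk; for the backward walk, interchange $Q$ and $Q^*$.
From a uniform state, Lemma \ref{repeat} shows that the event in (P1) fails with probability
$$O(M|F|/n+K^{15}e^{-K/5000}+M^2K^{-64})=o(1).$$
So (P1) holds on a set of density $1-o(1)$.

Let $h_\rho(x)$ be the probability that the first block from $x$ survives and creates $\rho$.
Then $\|h_\rho\|^2\leq\|h_\rho\|_1\leq M/n$, and the probability in (P2) is $(Q^{*\ell}h_\rho)(x)$.
By Lemma \ref{mix},
$$\sum_\rho\|Q^{*\ell}h_\rho\|^2\leq M\lambda^{2\ell}+4M^2/n.$$
By Markov's inequality, (P2) fails on a set of density at most $\sum_{\ell=1}^t(M\lambda^\ell+4M^2n^{-1/2})=o(1)$.

Delete the states which fail (P1) or (P2), and let their density be $\beta=o(1)$.
Then delete, one at a time, any state from which a block survives and ends at a deleted state with probability more than $\eta$.
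If the deleted set $E$ ever reached density $2\beta>0$, Lemma \ref{mix} would give
$$\eta\beta\leq\langle Q1_E,1_E\rangle\leq2\beta(\lambda+2\sqrt{2\beta}),$$
which is false for large $K$.
The remaining states form $\Omega_0$.
\end{proof}

We now choose the initial states.
For each index in $D$, with triple $(\alpha,\beta,\gamma)$, choose $q_1,q_2,q_3\in I$ independently and uniformly.
Define $q_4,w_1,w_2,w_3,w_4$ by requiring the following five triples to be cells:
\begin{equation}\label{five}
\begin{gathered}
(a(q_1),\beta,c(q_4)),\qquad(\alpha,b(w_1),c(q_2)),\qquad(a(q_2),b(w_2),c(q_1)),\\
(a(q_4),b(w_3),c(q_3)),\qquad(a(q_3),b(w_4),\gamma).
\end{gathered}
\end{equation}
These cover $\alpha$, $\beta$ and $\gamma$, the rows and symbols of the $q_i$, and the columns of the $w_i$.
Call these $8|D|$ indices {\em special}.
If any of them lies in $F$ we abandon the attempt.

Each special index is uniform, and any two are independent apart from the pairs $(q_1,q_4)$, $(q_2,w_1)$ and $(q_3,w_4)$.
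The members of such a pair cannot be the same index outside $F$, since that index would share a line with an index in $D$.
So with probability $1-o(1)$ the special indices are distinct and lie outside $F$.

Call the pairs $(w_i,q_i)$ {\em special links}.
An {\em ordinary link} is a pair $(u,u)$.
For each $j\in\Z_s$ form a list of $K$ links, putting one special link in each of the lists $0,3,\dots,3(4|D|-1)$ and using ordinary links everywhere else.
Let $\omega_j$ be the state of type $b$ whose heads are the first coordinates of list $j$ and whose tails are the second coordinates of list $j+1$.
Choose the ordinary links uniformly, subject to every $\omega_j$ being balanced.

This condition prescribes only the differences between the sums $\sum\overline{b(u)}$ over the ordinary links of consecutive lists.
It can be met: summing over the cells (\ref{five}), and using $\sigma=0$ for $D$, shows that the special links have total tension zero.
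Each $\omega_j$ contains at most one special index, and so it is dominated.
Also, any $O(1)$ ordinary links are independent and uniform, given the special indices.

A {\em forward run} consists of independent forward walks from $\omega_0,\dots,\omega_{s-1}$.
Its labels {\em of time $0$} are the special indices together with one index for each ordinary link.
Its labels of time $i\geq1$ are those created in the $i$th blocks.
There are at most $sM$ labels of each time.
The run is {\em good to time $i$} if the attempt is not abandoned, all the walks survive $i$ blocks, their states at times $0,\dots,i$ lie in $\Omega_0$, and all labels of times $0,\dots,i$ are distinct.
Let $P_i$ be the probability of this event.
A {\em backward run} is defined in the same way, using backward walks and no special links.

The next proof uses a counting recursion of the kind introduced by Rosenfeld \cite{Ro}.

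\begin{lemma}\label{good}
For either run, $P_0=1-o(1)$ and $P_{i+1}\geq(1-\theta)P_i$ for $0\leq i<t$.
\end{lemma}

\begin{proof}
The statement about $P_0$ follows from the remarks above.
For $P_1$, properties (P1) and (P3) deal with each walk separately, at a total cost of $2s\eta$.
It remains to compare a label $z$ created in the first block of walk $j$ with a label $z'$ which either has time $0$ or is created in the first block of another walk.
We claim that, on survival, $z=z'$ with probability $O(K^{-64})$.

If $19$ or more shifts precede either label, this is Lemma \ref{repeat}(ii).
Otherwise Lemma \ref{once} applies, and the ancestors of a created label include an initial head and an initial tail.
Suppose $z'$ is created by another walk.
Among the lists used by just one of the two walks, there is one with no special link.
So one of $z,z'$ depends bijectively on an ordinary link on which the other does not depend.
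If $z'$ is special, use an ordinary ancestor of $z$ in the same way.
If $z'$ is ordinary, use an ancestor of $z$ from a different list, noting that at most one special index is involved.
In each case the probability is at most $1/n$.
This proves the claim, and so $P_1\geq P_0-2s\eta-o(1)$.

Now let $i\geq1$.
We have
\begin{equation}\label{rec}
P_i-P_{i+1}\leq s\eta P_i+s\eta P_{i-1}+2s^2M\varepsilon_1P_{i-1}+s^2M\sum_{j=0}^{i-1}\varepsilon_{i-j}P_j.
\end{equation}
The first term accounts for a walk leaving $\Omega_0$, by (P3).
The second accounts for a walk which dies, or repeats one of its own labels within blocks $i$ and $i+1$, by (P1) at time $i-1$.
The third accounts for a new label equal to one created in these two blocks by another walk; here we condition on that walk and apply (P2) at time $i-1$.
The last accounts for a new label equal to one of time $j\leq i-1$, by (P2) at time $j$.

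By induction, $P_j\leq(1-\theta)^{j-i}P_i$.
Since $M\sum_{\ell=1}^t\varepsilon_\ell(1-\theta)^{-\ell}=o(1)$, the right side of (\ref{rec}) is at most $\theta P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take a forward run and an independent backward run, and use primes for quantities belonging to the latter.
Let $f_i$ be the density on $\Omega^s$ of the states at time $i$, on the event that the run is good to time $i$.
Then $\|f_i\|_1=P_i$, $\|f_0\|\leq n^{sK}$ and $f_{i+1}\leq Qf_i$.
By Lemmas \ref{mix} and \ref{good} and induction,
\begin{equation}\label{flat}
\|f_i\|\leq\max\{\lambda^in^{sK},\ (1+2\theta)P_i\}.
\end{equation}
Since $\lambda^{t-1}n^{sK}\leq1/n$ and $P_t\geq n^{-1/100}$, it follows that
\begin{equation}\label{close}
\|f_i/P_i-1\|^2\leq5\theta\qquad(i=t-1,\ t).
\end{equation}
The same bounds hold for $f_i'$.

Say that the runs {\em meet} if both are good to time $t$ and their states at time $t$ agree.
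The {\em weight} of an event is the probability that it occurs and the runs meet, multiplied by $|\Omega|^s/(P_tP_t')$.
By (\ref{close}), the total weight is
$$\langle f_t/P_t,\,f_t'/P_t'\rangle\geq1-5\theta.$$
A {\em clash} is an index which is a label of both runs but is not an entry of their common final states.
We show that the event that there is a clash has weight less than $1/2$.

Let $f_{i,\rho}$ be the part of $f_i$ which comes from runs having $\rho$ as a label of time $i$.
Then $f_{i,\rho}\leq f_i$, $\sum_\rho f_{i,\rho}\leq sMf_i$ and $\|f_{i,\rho}\|_1\leq sM/n$.
By Lemma \ref{mix},
$$A_i^2:=P_t^{-2}\sum_\rho\|Q^{t-i}f_{i,\rho}\|^2\leq P_t^{-2}\left(sM\lambda^{2(t-i)}\|f_i\|^2+4s^2M^2/n\right).$$
Together with (\ref{flat}) and $P_i\leq2^{t-i}P_t$, this gives
$$A_t=O(\sqrt M),\qquad\sum_{i<t}A_i=O(\lambda\sqrt M+n^{-1/3}).$$
By the Cauchy--Schwarz inequality, clashes between forward labels of time $i$ and backward labels of time $j$ have weight at most $A_iA_j'$.
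The sum of these over all $(i,j)\neq(t,t)$ is $o(1)$.

For $i=j=t$, read the last backward blocks forwards.
Let $x$ be uniform in $\Omega^s$, and let $y$ be obtained from it by two forward blocks.
Let $E$ be the event that all $s$ of these walks survive and two of their labels coincide.
By Lemma \ref{repeat} and the independence of the walks, $E$ has probability $o(1)$.
On $E$, neither $x$ nor $y$ takes any value with probability more than $|\Omega|^{-s}$.
So by (\ref{close}) and the Cauchy--Schwarz inequality, the remaining clashes have weight at most
$$\frac{\E[f_{t-1}(x)f'_{t-1}(y)1_E]}{P_tP_t'}\leq\frac{o(1)+2\sqrt{5\theta}+5\theta}{(1-\theta)^2}<\frac1{10}.$$

Hence some pair of runs meets without a clash.
Join them to obtain $s$ forward walks of $2t$ blocks, and let $W$ be the set of indices which occur.
Then $W\cap F=\emptyset$ and $|W|\leq2sM(t+1)$.
Take the cells (\ref{five}) together with the cell of every move.

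The cells (\ref{five}) and the lines owed at the start together make up the lines of $D$ and of the forward labels of time $0$.
Each move adds the three lines of the label it creates to the multiset of covered or owed lines.
The other steps permute heads or tails among tokens of one type, so they leave this multiset unchanged.
At the end, the owed lines are exactly the lines of the indices in the ordinary links of the backward run.
Each of those indices has been created twice, once in each of two walks, while every other index in $W$ has been introduced once.
So our cells cover each line of $D\cup W$ exactly once, and cover no other line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In general, let $K$ be the least multiple of $3\cdot2^{21}$ which is at least $(\log n)^2$.
In the abelian case, let $K\geq2r$ be a large constant multiple of $3\cdot2^{21}$ and let $L=K^{18}$.
In both cases $L\geq K^{18}$ for large $n$.

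Suppose first that $0<d\leq4n/L$.
Divide the lines into triples of three sorts: the cells of $T$, $d$ triples of uncovered lines of $\cX$, and $n-N$ triples of lines outside $\cX$.
Let $F$ consist of the triples not in $T$.
If $d\leq4$, let $D$ consist of all $d$ uncovered triples.
If $d>4$, take any three uncovered triples and let $\zeta$ be the value of $\sigma$ on their lines.
If $\zeta=0$, these form $D$.

If $\zeta\neq0$, then since $T$ covers more than half of the columns, it has distinct cells $i,j$ with $\overline{b(j)}-\overline{b(i)}=-\zeta$.
Remove them from $T$, regroup their lines as $(a(i),b(j),c(i))$ and $(a(j),b(i),c(j))$, and add both triples to $F$.
Let $D$ consist of the first of these and the three chosen triples.

In every case $|F|\leq5n/L+2\leq n/K^{17}$, so Theorem \ref{key} applies.
Replace the cells in $W$ by the cells it provides.
This enlarges the partial transversal within $\cX$, and removes at most $|W|+2\leq L\log n$ of its cells.
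After at most $d$ repetitions we have the required $T'$.

If $d>4n/L$ then $dL\log n>n$, so any transversal of $\cX$ will do.
Take a partial transversal from Theorem \ref{wool} and delete the cells which use a line outside $\cX$.
At least $N-4n/L$ cells remain, and the previous case applies.
\end{proof}

\section{Orthomorphisms of cyclic groups and orthogonal trades}

In this section we return to the setting of \cite{CDD}.
A map $\phi:\Z_n\to\Z_n$ is an {\em orthomorphism} if the cells $(x,\phi(x)-x,\phi(x))$ form a transversal.

\begin{theorem}\label{ortho}
There is an absolute constant $C$ with the following property.
For every odd $n\geq3$, every orthomorphism $\phi$ of $\Z_n$ and all $x,y\in\Z_n$, some orthomorphism $\phi'$ has $\phi'(x)=y$ and differs from $\phi$ in at most $C\log n$ places.
\end{theorem}

\begin{proof}
For large $n$ this is Corollary \ref{insert}.
For bounded $n$, add a constant to $\phi$.
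\end{proof}

For a permutation $\pi$ of $\Z_p$, let $B_p^\pi$ be the Latin square with entry $\pi(i)+j$ in cell $(i,j)$.
The maps $\pi(i)=ki$ give the squares $B_p(k)$ of the usual complete set of MOLS.
An {\em orthogonal trade of index $(1,k)$} changes $B_p$ into another Latin square orthogonal to $B_p(k)$.
For index $(1,2)$, the last assertion below was proved in \cite{CDD}.

\begin{corollary}
If $B_p^\pi$ and $B_p^\psi$ are orthogonal, then any entry of $B_p^\pi$ can be changed to any symbol by permuting at most $C\log p$ rows, preserving orthogonality with $B_p^\psi$.
In particular, for every $k$ with $2\leq k\leq p-1$ there is an orthogonal trade of index $(1,k)$ which permutes at most $C\log p$ rows.
\end{corollary}

\begin{proof}
The squares are orthogonal exactly when the cells $(\pi(i),\psi(i)-\pi(i),\psi(i))$ form a transversal of $B_p$.
For fixed $\psi$, every transversal arises in this way from a unique $\pi$.
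Prescribing one entry of $B_p^\pi$ prescribes one cell of this transversal, so Theorem \ref{ortho} applies.
\end{proof}

Corollary \ref{insert} fails for general Latin squares, even when every cell lies in a transversal.
For odd $m$, define a Latin square on $\Z_3\times\Z_m$ by
$$(i,x)\circ(j,y)=(i+j,\ x+y+\kappa(i,j)),$$
where $\kappa(i,j)$ is $0$ if $i=j$ and $1$ otherwise.
Each pair $(i,j)$ determines a cyclic subsquare of odd order.
So every cell lies in a transversal, and some transversal $T$ uses only cells with $i=j$.
Summing second coordinates shows that in any transversal the number of cells with $i\neq j$ is divisible by $m$.
Inserting one such cell into $T$ therefore changes at least a third of its cells.

It remains open whether $L$ in Theorem \ref{main} can be taken to be an absolute constant for all finite groups.

\end{document}
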